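\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\HN}{\mathbb{H}^{N}}
\newcommand{\SN}{\mathbb{S}^{N-1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gr}{\nabla_{\mathbb{H}}}
\newcommand{\dV}{\,dV_{\mathbb{H}}}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[Poincar\'e inequalities and stability of HUP in polar coordinates]{A short proof of the scale-dependent Poincar\'e inequalities and of the stability of the Heisenberg Uncertainty Principle on the hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Do, Ganguly, Lam and Lu derived the stability of the Heisenberg uncertainty principle on $\HN$ from Poincar\'e inequalities for the measures $e^{-\rho^2/\lambda^2}dV_{\mathbb H}$. We prove these inequalities in polar coordinates, with explicit constants, from the Cauchy--Schwarz inequality and the first eigenvalue of the sphere. The argument adapts Bobkov's treatment of radial measures on $\R^N$. It needs no curvature criterion, no Lyapunov function and no division into small and intermediate scales. We recover the stability theorems and the log-Sobolev inequality of those authors. We also show that the Gaussian Poincar\'e inequality cannot hold uniformly over all scales, which answers one of their questions.
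\end{abstract}

\maketitle

\section{Introduction}

This paper has two aims. The first is to give an elementary proof of the main results of Do, Ganguly, Lam and Lu \cite{DGLL}: their scale-dependent Poincar\'e inequalities on the hyperbolic space, and the stability theorems and logarithmic Sobolev inequality that rest on them. The second is to show that the restriction on the scale in these results is necessary.

Let $N\geq2$ and let $\rho$ be the distance to the origin of $\HN$. All functions are real valued, and $\|\cdot\|_q$ is the norm of $L^q(\HN)$. In geodesic polar coordinates $(r,\theta)\in(0,\infty)\times\SN$, where $r=\rho(x)$, we have
\begin{equation}\label{polar}
dV_{\mathbb H}=\sinh^{N-1}r\,dr\,d\theta,\qquad
|\gr f|^2=|\partial_rf|^2+\frac{|\nabla_\theta f|^2}{\sinh^2r}.
\end{equation}
We write
\[
g_\lambda:=e^{-\frac{\rho^2}{2\lambda^2}},\qquad
D:=\operatorname{div}(\rho\gr\rho)=1+(N-1)\rho\coth\rho,
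\]
and $\mathcal X:=\{u\in W^{1,2}(\HN):\rho u\in L^2(\HN)\}$. As in \cite{DGLL}, constants may depend on $N$.

\medskip

The stability of the Heisenberg uncertainty principle on $\R^N$ was established by McCurdy and Venkatraman \cite{MV}. Fathi \cite{F} found a short proof, and Cazacu, Flynn, Lam and Lu \cite{CFLL} obtained the sharp constant by writing the deficit as a Gaussian Dirichlet integral. On $\HN$, the uncertainty principle of Krist\'aly \cite{K} says that the deficits
\begin{align*}
\delta_{1,\mathbb H}(u)&:=\|\gr u\|_2\|\rho u\|_2-\frac12\int_{\HN}Du^2\dV,\\
\delta_{2,\mathbb H}(u)&:=\|\gr u\|_2^2\|\rho u\|_2^2-\frac14\Big(\int_{\HN}Du^2\dV\Big)^2
\end{align*}
are nonnegative on $\mathcal X$. They vanish on $E:=\{cg_\lambda:c\in\R,\ \lambda>0\}$. In carrying the method of \cite{CFLL} over to $\HN$, one meets the following problem \cite[Question 2]{DGLL}.

\medskip
\noindent\textbf{Question.} \textit{Can one constant $K>0$ serve for every $\lambda>0$ in the inequality}
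\begin{equation}\label{P}
\frac{\lambda^2}{2}\int_{\HN}|\gr f|^2g_\lambda^2\dV\geq K\inf_{c\in\R}\int_{\HN}|f-c|^2g_\lambda^2\dV,\qquad f\in C_0^\infty(\HN)\,?
\end{equation}

Three substitutes are proved in \cite[Theorems 1.4--1.6]{DGLL}. We state them with the constants that our proofs give. The second is the central one, since both the unweighted stability estimate and the logarithmic Sobolev inequality depend on it. Put
\[
W(r):=\Big(1-\tanh^2\frac r2\Big)^N,\qquad
\psi(r):=r^2\Big(\frac{r}{\sinh r}\Big)^{\frac{N-1}{2}},\qquad
M_\lambda:=e^{-\frac{\psi(\rho)}{\lambda^2}}.
\]
Both $\psi$ and $\psi'$ are bounded, and we set $L:=\sup\psi$.

\begin{theorem}[First weighted Poincar\'e inequality]\label{T1}
For $\lambda>0$ and $f\in C_0^\infty(\HN)$,
\[
\frac{\lambda^2}{2}\int_{\HN}|\gr f|^2g_\lambda^2\dV\geq\frac14\inf_{c\in\R}\int_{\HN}|f-c|^2W(\rho)g_\lambda^2\dV.
\]
\end{theorem}

\begin{theorem}[Second weighted Poincar\'e inequality]\label{T2}
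Let $\beta>0$. Then \eqref{P} holds for every $\lambda\in(0,\beta]$ with
\[
K=K(\beta):=2^{-2-N/2}e^{-(N+1)^2\beta^2/2}.
\]
\end{theorem}

\begin{theorem}[Third weighted Poincar\'e inequality]\label{T3}
Let $\beta>0$ and $\widetilde K(\beta):=\frac18(N-1)^2\beta^2e^{-L/\beta^2}$. For $\lambda\geq\beta$ and $f\in W^{1,2}(\HN)$,
\[
\frac{\lambda^2}{2}\int_{\HN}|\gr f|^2M_\lambda\dV\geq\widetilde K(\beta)\int_{\HN}f^2M_\lambda\dV.
\]
In particular, the last integral may be replaced by $\inf_c\int_{\HN}|f-c|^2M_\lambda\dV$.
\end{theorem}

In \cite{DGLL}, Theorem \ref{T1} comes from the Bakry--\'Emery criterion in the Euclidean ball. Theorem \ref{T2} is proved there by two separate methods. The Riemannian Bakry--\'Emery criterion covers small $\lambda$. The remaining scales are handled by a Lyapunov function and a local Poincar\'e inequality, in the manner of \cite{BBCG}.

Our starting point is that the radial density $e^{-r^2/\lambda^2}\sinh^{N-1}r$ is at least as log-concave as $e^{-r^2/\lambda^2}$, at every scale. Along a ray, therefore, the negative curvature costs nothing. It remains to compare different rays, for which we use the classical inequality
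\begin{equation}\label{sphere}
(N-1)\inf_{c\in\R}\int_{\SN}|F-c|^2\,d\theta\leq\int_{\SN}|\nabla_\theta F|^2\,d\theta,\qquad F\in C^1(\SN).
\end{equation}
This is the only external inequality needed for the Poincar\'e and stability theorems.

The splitting of the variance into a radial and a spherical part is due to Bobkov \cite{B}. We follow the refinement of Bonnefont, Joulin and Ma \cite[Section 3.2]{BJM}, who, like Bobkov, work on $\R^N$. Our estimate along a ray is a variant of the Cauchy--Schwarz argument of Chen \cite{Ch} and Cacoullos \cite{Ca}. What we add is a weighted hyperbolic version of these arguments, Lemma \ref{key}, which reduces each of Theorems \ref{T1} and \ref{T2} to a bound on one quotient of integrals. We have not optimized the constants. The statements in \cite{DGLL} leave them unspecified, although the curvature arguments there give better values in Theorem \ref{T1} and for small $\beta$.

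We turn to the stability results \cite[Theorems 1.7--1.9]{DGLL}. For $u\in\mathcal X\setminus\{0\}$, let $\lambda(u):=(\|\rho u\|_2/\|\gr u\|_2)^{1/2}$, and let $\mathcal A_\beta$ be the set of such $u$ with $\lambda(u)\leq\beta$. With $\lambda=\lambda(u)$, the modified deficit of \cite[Section 4]{DGLL} can be written as
\begin{equation}\label{tilde}
\begin{split}
\widetilde\delta_{1,\mathbb H}(u):=\delta_{1,\mathbb H}(u)&+\frac1{8\lambda^2}\int_{\HN}\big(\psi'(\rho)^2-4\rho^2\big)u^2\dV\\
&+\frac12\int_{\HN}\big(\psi'(\rho)-2\rho\big)u\,\partial_ru\dV.
\end{split}
\end{equation}

\begin{theorem}\label{T4}
Let $\beta>0$ and $u\in\mathcal X\setminus\{0\}$. Then
\begin{align}
\delta_{1,\mathbb H}(u)&\geq\frac14\inf_{c\in\R,\,\lambda>0}\int_{\HN}|u-cg_\lambda|^2W(\rho)\dV,\label{S1}\\
\delta_{1,\mathbb H}(u)&\geq K(\beta)\inf_{c\in\R,\,0<\lambda\leq\beta}\|u-cg_\lambda\|_2^2&&\text{if }u\in\mathcal A_\beta,\label{S2}\\
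\widetilde\delta_{1,\mathbb H}(u)&\geq\widetilde K(\beta)\inf_{c\in\R,\,\lambda>\beta}\|u-cM_\lambda^{1/2}\|_2^2&&\text{if }u\notin\mathcal A_\beta.\label{S3}
\end{align}
If $R$ denotes the right side of \eqref{S1}, or that of \eqref{S2} when $u\in\mathcal A_\beta$, then also
\[
\delta_{2,\mathbb H}(u)\geq R\int_{\HN}Du^2\dV+R^2.
\]
\end{theorem}

Estimates \eqref{S2} and \eqref{S3} together are \cite[Theorem 1.9]{DGLL}. That theorem and Theorem \ref{T3} are obtained there for large $\beta$, and here for every $\beta>0$.

Polar coordinates also show what goes wrong at large scales. The measure $g_\lambda^2dV_{\mathbb H}$ concentrates near the sphere of radius $(N-1)\lambda^2/2$, where variation in $\theta$ costs very little energy. As a result, the answer to the Question is negative.

\begin{theorem}\label{T5}
There is $C_N>0$ such that, for all large $\lambda$, any constant $K$ for which \eqref{P} holds satisfies $K\leq C_N\lambda^2e^{-(2N-3)\lambda^2/4}$. Moreover, there is no $K>0$ such that $\delta_{1,\mathbb H}(u)\geq K\inf_{v\in E}\|u-v\|_2^2$ for all $u\in\mathcal X$.
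\end{theorem}

In particular, the exponent in $K(\beta)$ has the correct order $\beta^2$.

The last result is \cite[Theorem 1.10]{DGLL}. For a probability measure $\mu$, we write $\Ent_\mu(f^2):=\int f^2\log\big(f^2/\int f^2d\mu\big)\,d\mu$.

\begin{theorem}\label{T6}
Let $b>0$ and let $d\mu=G^{-1}e^{-b\rho^2}dV_{\mathbb H}$ be normalized to have mass one. There is $C=C(N,b)$ such that
\[
\Ent_\mu(f^2)\leq C\int_{\HN}|\gr f|^2\,d\mu\qquad\text{for all }f\in W^{1,2}(\mu).
\]
\end{theorem}

This inequality is also covered by the general criteria of Wang \cite{W}, and a variant with an additional potential term appears in \cite{DGLL2}. Here we keep the scheme of \cite{DGLL}, which goes back to Rosen \cite{Ros} and Rothaus \cite{Rot}. The saving is that the two $U$-bound lemmas of \cite{DGLL} are replaced by one use of the Heisenberg identity.

\medskip

Section \ref{s2} recalls that identity. Section \ref{s3}, which does not depend on it, contains the main argument and proves the three Poincar\'e inequalities. Section \ref{s4} treats stability and its failure at large scales, and Section \ref{s5} treats the logarithmic Sobolev inequality.

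\section{The Heisenberg Uncertainty Principle identity}\label{s2}

The computation in this section is the one in \cite{CFLL,DGLL}. For $u\in\mathcal X$ and $\lambda>0$, define
\begin{equation}\label{Q}
Q_\lambda(u):=\frac12\Big\|\lambda\gr u+\frac{\rho u}{\lambda}\gr\rho\Big\|_2^2=\frac{\lambda^2}{2}\int_{\HN}\big|\gr(u/g_\lambda)\big|^2g_\lambda^2\dV.
\end{equation}

\begin{lemma}\label{id}
For $u\in\mathcal X\setminus\{0\}$ and $\lambda>0$,
\begin{equation}\label{I}
2Q_\lambda(u)=\lambda^2\|\gr u\|_2^2+\lambda^{-2}\|\rho u\|_2^2-\int_{\HN}Du^2\dV.
\end{equation}
Hence $\delta_{1,\mathbb H}(u)\leq Q_\lambda(u)$, with equality when $\lambda=\lambda(u)$.
\end{lemma}

\begin{proof}
For $u\in C_0^\infty(\HN)$, expand the square in \eqref{Q} and integrate the cross term $\langle\rho\gr\rho,\gr u^2\rangle$ by parts. By cutting off and mollifying, $C_0^\infty(\HN)$ is dense in $\mathcal X$ for the norm $\|\gr u\|_2+\|(1+\rho)u\|_2$. Every term of \eqref{I} is continuous in this norm, because $0\leq D\leq N+(N-1)\rho$. The last assertion follows on minimizing in $\lambda$.
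\end{proof}

\begin{remark}
We shall not need the $L^p$ version \cite[Theorem 1.1]{DGLL}, whose proof there is the same integration by parts. Namely, with $\mathcal R_p(X,Y):=|Y|^p+(p-1)|X|^p-p|X|^{p-2}\langle X,Y\rangle$, one has pointwise
\[
\mathcal R_p\Big(\frac{uX}{\lambda^{1/(p-1)}},\lambda\gr u\Big)=\lambda^p|\gr u|^p+\frac{p-1}{\lambda^{p/(p-1)}}|uX|^p-\big\langle|X|^{p-2}X,\gr|u|^p\big\rangle.
\]
One multiplies by the weight and applies the divergence theorem to the last term.
\end{remark}

\section{Scale-dependent Poincar\'e inequalities in polar coordinates -- Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}\label{s3}

Fix $\lambda>0$ and put $m(r):=e^{-r^2/\lambda^2}\sinh^{N-1}r$, so that $g_\lambda^2\,dV_{\mathbb H}=m\,dr\,d\theta$.

\begin{lemma}\label{key}
Let $w:[0,\infty)\to(0,1]$ be continuous, and set
\[
J(w):=\frac{\int_0^\infty w^2\sinh^2r\;m\,dr}{\int_0^\infty w\,m\,dr}.
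\]
Then, for $f\in C_0^\infty(\HN)$,
\[
\inf_{c\in\R}\int_{\HN}|f-c|^2w(\rho)g_\lambda^2\dV\leq\max\Big\{\frac{\lambda^2}{2},\frac{J(w)}{N-1}\Big\}\int_{\HN}|\gr f|^2g_\lambda^2\dV.
\]
\end{lemma}

\begin{proof}
The function $-m'/m=2r/\lambda^2-(N-1)\coth r$ increases from $-\infty$ to $+\infty$ with slope at least $2/\lambda^2$. If $a$ is its zero, then $|r-a|\,m\leq\frac{\lambda^2}{2}|m'|$. For each $\theta$, the Cauchy--Schwarz inequality on the segment from $a$ to $r$ therefore gives
\begin{equation}\label{ray}
\begin{split}
\int_0^\infty|f(r,\theta)-f(a,\theta)|^2m\,dr
&\leq\frac{\lambda^2}{2}\int_0^\infty|m'(r)|\,\Big|\int_a^r|\partial_rf(s,\theta)|^2ds\Big|\,dr\\
&=\frac{\lambda^2}{2}\int_0^\infty|\partial_rf|^2m\,dr.
\end{split}
\end{equation}
The equality is Fubini's theorem: since $m$ vanishes at $0$ and at $\infty$, we have $\int_0^s|m'|=m(s)$ for $s<a$ and $\int_s^\infty|m'|=m(s)$ for $s>a$.

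Let $Z:=\int_0^\infty wm\,dr$, and let $F(\theta):=Z^{-1}\int_0^\infty f(r,\theta)\,wm\,dr$ be the mean of $f$ on a ray. The mean minimizes the quadratic deviation and $w\leq1$, so \eqref{ray} yields, for every $c\in\R$,
\begin{equation}\label{split}
\begin{split}
\int_0^\infty|f-c|^2wm\,dr&=\int_0^\infty|f-F|^2wm\,dr+Z|F-c|^2\\
&\leq\frac{\lambda^2}{2}\int_0^\infty|\partial_rf|^2m\,dr+Z|F-c|^2.
\end{split}
\end{equation}
By the Cauchy--Schwarz inequality again,
\begin{equation}\label{ang}
Z|\nabla_\theta F|^2=\frac1Z\Big|\int_0^\infty\nabla_\theta f\;wm\,dr\Big|^2\leq J(w)\int_0^\infty\frac{|\nabla_\theta f|^2}{\sinh^2r}\,m\,dr.
\end{equation}
Integrate \eqref{split} over $\SN$, take the infimum in $c$, and apply \eqref{sphere} and \eqref{ang}. We get
\[
\inf_{c}\int_{\HN}|f-c|^2w(\rho)g_\lambda^2\dV\leq\int_{\SN}\int_0^\infty\Big(\frac{\lambda^2}{2}|\partial_rf|^2+\frac{J(w)}{N-1}\,\frac{|\nabla_\theta f|^2}{\sinh^2r}\Big)m\,dr\,d\theta,
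\]
and \eqref{polar} completes the proof.
\end{proof}

\subsection{The first weighted Poincar\'e inequality}

\begin{proof}[Proof of Theorem \ref{T1}]
Since $W=\cosh^{-2N}(r/2)$ and $N\geq2$, we have
\[
W\sinh^2r\leq4\tanh^2(r/2)\leq2r\tanh r.
\]
Since $W'\leq0$ and $(\tanh r)'\leq1$, we also have
\[
0=\int_0^\infty(Wm\tanh r)'\,dr\leq\int_0^\infty\Big(N-\frac{2r\tanh r}{\lambda^2}\Big)Wm\,dr.
\]
Hence $J(W)\leq N\lambda^2\leq4(N-1)\frac{\lambda^2}{2}$. Now apply Lemma \ref{key} with $w=W$.
\end{proof}

\subsection{The second weighted Poincar\'e inequality}

\begin{proof}[Proof of Theorem \ref{T2}]
Use $r\leq\sinh r\leq re^r$ and substitute $r=\lambda t$. For $\lambda\leq\beta$ this gives
\[
J(1)\leq\lambda^2\,\frac{\int_0^\infty t^{N+1}e^{(N+1)\beta t-t^2}\,dt}{\int_0^\infty t^{N-1}e^{-t^2}\,dt}.
\]
The quotient does not depend on $\lambda$, so Lemma \ref{key} with $w=1$ proves \eqref{P} uniformly on $(0,\beta]$.

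To obtain the stated constant, use $(N+1)\beta t\leq\frac12t^2+\frac12(N+1)^2\beta^2$. The quotient is then at most $N2^{N/2}e^{(N+1)^2\beta^2/2}$, whence $J(1)/(N-1)\leq\lambda^2/(2K(\beta))$.
\end{proof}

\subsection{The third weighted Poincar\'e inequality}

\begin{proof}[Proof of Theorem \ref{T3}]
We have $(N-1)\sinh^{N-1}r\leq(\sinh^{N-1}r)'$. For $f\in C_0^\infty(\HN)$, an integration by parts in $r$ thus gives $(N-1)\|f\|_2^2\leq2\|f\|_2\|\gr f\|_2$. This is McKean's inequality \cite{M}, and it extends to $W^{1,2}(\HN)$ by density. As $e^{-L/\beta^2}\leq M_\lambda\leq1$ for $\lambda\geq\beta$,
\[
\frac{\lambda^2}{2}\int_{\HN}|\gr f|^2M_\lambda\dV\geq\frac{\beta^2}{2}e^{-L/\beta^2}\frac{(N-1)^2}{4}\|f\|_2^2\geq\widetilde K(\beta)\int_{\HN}f^2M_\lambda\dV.\qedhere
\]
\end{proof}

\section{$L^2$-stability and its failure at large scales -- Proofs of Theorems \ref{T4} and \ref{T5}}\label{s4}

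With $f=u/g_\lambda$, formula \eqref{Q} turns Theorem \ref{T1} and inequality \eqref{P} into
\begin{equation}\label{QS}
Q_\lambda(u)\geq\frac14\inf_c\int_{\HN}|u-cg_\lambda|^2W(\rho)\dV
\qquad\text{and}\qquad
Q_\lambda(u)\geq K\inf_c\|u-cg_\lambda\|_2^2,
\end{equation}
respectively, for $u\in C_0^\infty(\HN)$. For fixed $\lambda$, each inequality extends to $\mathcal X$ by density. Indeed, $Q_\lambda$ is continuous on $\mathcal X$, and so is the distance to a fixed line in either $L^2$ space.

\begin{proof}[Proof of Theorem \ref{T4}]
Take $\lambda=\lambda(u)$, so that $\delta_{1,\mathbb H}(u)=Q_\lambda(u)$. Then \eqref{QS} gives \eqref{S1} and, by Theorem \ref{T2}, also \eqref{S2}. The bound on $\delta_{2,\mathbb H}$ follows from
\[
\delta_{2,\mathbb H}(u)=\delta_{1,\mathbb H}(u)\int_{\HN}Du^2\dV+\delta_{1,\mathbb H}(u)^2.
\]
Finally, inserting $\delta_{1,\mathbb H}(u)=Q_\lambda(u)$ in \eqref{tilde} and expanding the square in \eqref{Q}, we find
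\[
\widetilde\delta_{1,\mathbb H}(u)=\frac12\Big\|\lambda\gr u+\frac{\psi'(\rho)u}{2\lambda}\gr\rho\Big\|_2^2=\frac{\lambda^2}{2}\int_{\HN}\big|\gr(uM_\lambda^{-1/2})\big|^2M_\lambda\dV.
\]
Here $uM_\lambda^{-1/2}\in W^{1,2}(\HN)$, because $\psi$ and $\psi'$ are bounded. If $u\notin\mathcal A_\beta$, then $\lambda>\beta$, and Theorem \ref{T3} gives $\widetilde\delta_{1,\mathbb H}(u)\geq\widetilde K(\beta)\|u\|_2^2$. This implies \eqref{S3}, on taking $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Let $f:=\theta_1\tanh r$, which is the smooth function $2x_1/(1+|x|^2)$ in the ball model. By \eqref{polar},
\[
|\gr f|^2=\frac{\theta_1^2}{\cosh^4r}+\frac{1-\theta_1^2}{\cosh^2r}\leq\frac1{\cosh^2r}.
\]
Put $u_\lambda:=fg_\lambda\in\mathcal X$. Since $\theta_1^2$ has mean $1/N$ on $\SN$,
\begin{equation}\label{ratio}
\frac{Q_\lambda(u_\lambda)}{\|u_\lambda\|_2^2}\leq\frac{N\lambda^2}{2}\,\frac{\varepsilon_\lambda}{1-\varepsilon_\lambda},
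\qquad\text{where}\quad
\varepsilon_\lambda:=\frac{\int_0^\infty m\cosh^{-2}r\,dr}{\int_0^\infty m\,dr}.
\end{equation}
Let $\lambda\geq1$ and $r_0:=(N-1)\lambda^2/2$. We have $\sinh^{N-1}r/\cosh^2r\leq e^{(N-2)r}$ for $r>0$, and $\sinh r\geq e^r/4$ for $r\geq r_0$. Hence
\[
\varepsilon_\lambda\leq\frac{\int_{-\infty}^\infty e^{(N-2)r-r^2/\lambda^2}\,dr}{4^{1-N}\int_{r_0}^\infty e^{(N-1)r-r^2/\lambda^2}\,dr}=2\cdot4^{N-1}e^{-(2N-3)\lambda^2/4}.
\]
The function $u_\lambda$ is orthogonal to all radial functions in $L^2(\HN)$. Its distances to $\R g_\lambda$ and to $E$ are therefore both $\|u_\lambda\|_2$. The first assertion now follows from \eqref{QS} and \eqref{ratio}. The second follows from $\delta_{1,\mathbb H}(u_\lambda)\leq Q_\lambda(u_\lambda)$, on letting $\lambda\to\infty$.
\end{proof}

\section{The logarithmic Sobolev inequality -- Proof of Theorem \ref{T6}}\label{s5}

We use two classical facts, both of which are also used in \cite{DGLL}. The first is the Sobolev inequality on $\HN$ (see \cite{MS}): there is $S=S(N)$ such that $\|u\|_q^2\leq S\|\gr u\|_2^2$ for $u\in C_0^\infty(\HN)$, where $q=2N/(N-2)$ if $N\geq3$ and $q=4$ if $N=2$. The second is Rothaus's lemma (\cite{Rot}; see \cite[Lemma 5.1.4]{BGL}): for a probability measure $\mu$ and $f\in L^2(\mu)$ with mean $\bar f$,
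\begin{equation}\label{rot}
\Ent_\mu(f^2)\leq\Ent_\mu\big((f-\bar f)^2\big)+2\int|f-\bar f|^2\,d\mu.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T6}]
Let $\lambda=b^{-1/2}$. Take $f\in C_0^\infty(\HN)$ with $\int f^2d\mu=1$, and put $u:=G^{-1/2}fg_\lambda$, so that $\|u\|_2=1$. Since $bD\leq bN+\frac12(N-1)^2+\frac12b^2\rho^2$, identity \eqref{I} gives
\[
\|\gr u\|_2^2+\frac{b^2}{2}\|\rho u\|_2^2\leq\int_{\HN}|\gr f|^2\,d\mu+bN+\frac{(N-1)^2}{2}.
\]
Jensen's inequality for the probability measure $u^2dV_{\mathbb H}$ gives $\int u^2\log u^2\dV\leq\frac q{q-2}\log\|u\|_q^2$. By $\log t\leq t$ and the Sobolev inequality,
\[
\Ent_\mu(f^2)=\int_{\HN}u^2\log u^2\dV+b\|\rho u\|_2^2+\log G\leq\frac{qS}{q-2}\|\gr u\|_2^2+b\|\rho u\|_2^2+\log G.
\]
Combining the two displays and using homogeneity, we obtain $C_1=C_1(N,b)$ with
\[
\Ent_\mu(f^2)\leq C_1\int_{\HN}\big(|\gr f|^2+f^2\big)\,d\mu,\qquad f\in C_0^\infty(\HN).
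\]
This bound extends to $W^{1,2}(\mu)$ by density and Fatou's lemma, since $t\log t\geq-1/e$. Theorem \ref{T2} extends by density as well. Apply the bound to $f-\bar f$, and then use \eqref{rot} and Theorem \ref{T2} with $\beta=\lambda$. The result is
\[
\Ent_\mu(f^2)\leq\Big(C_1+\frac{(C_1+2)\lambda^2}{2K(\lambda)}\Big)\int_{\HN}|\gr f|^2\,d\mu.\qedhere
\]
\end{proof}

\end{document}
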